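# The ratchet current of the most asymmetric quantum multibaker maps survives the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymmetric quantum multibaker map carries a finite asymptotic current although its classical current is zero. This effect was found numerically and was conjectured to persist when the cell dimension $D$ tends to infinity. We solve that limit exactly for the two most asymmetric maps, $D_1=D-1$ and $D_1=D-2$. For momentum eigenstates, the current and the whole distribution of asymptotic velocities converge to explicit integrals of elementary functions. For $D_1=D-2$ and the initial state of the original study, the limiting current lies between $0.029$ and $0.147$, which proves the conjecture for this sequence. For both maps, the effect also persists for ensembles of macroscopic width.

## I. INTRODUCTION

A periodic system can transport particles in a preferred direction without any net force. This ratchet effect has applications ranging from molecular motors to cold atoms [1]. Classically it requires breaking the symmetries that reverse the current [2], and in Hamiltonian systems it usually relies on a mixed phase space [3].

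Quantum interference can produce currents that the classical dynamics lacks, as in the kicked rotor at resonance [4]. Such currents are generally expected to disappear in the semiclassical limit [5].

A convenient model for this question is the multibaker map [6]. Ermann, Carlo and Saraceno [7] observed numerically that its asymmetric quantum version has a finite asymptotic current. The largest positive values occurred near $D_1=D-2$, where $D_1$ is the size of the first Fourier block. They conjectured that the effect persists as $D\to\infty$. Their later study [8], with $D\le300$, found a decaying current at moderate asymmetry, but anomalous currents and nearly regular spectra at $D_1=D-1$ and $D_1=D-2$. As far as we know, neither the existence of a limit nor its value has been established. The rigorous semiclassical theory of baker maps [9] concerns a fixed classical map and does not reach these cases.

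Here we determine the limit in both anomalous cases, taking time to infinity first and $D$ afterwards. The eigenstates turn out to be waves on the hyperbolas $qp=\text{const}$, joined by a scattering matrix that can be computed in closed form.

Several ingredients have well-known precedents. The waves are those of the Berry–Keating Hamiltonian, which Endres and Steiner studied on graphs [10]. The final phase average is of the kind introduced by Barra and Gaspard [11], and we justify it by spectral averaging [12]. The scattering problem is solved by classical Riemann–Hilbert factorization [13]. What is new is the reduction of the multibaker map to this structure and the resulting current.

## II. THE MODEL

A particle in cell $m\in\mathbb Z$, with internal coordinates $(q,p)\in[0,1)^2$, hops to $m+1$ if $q<1/2$ and to $m-1$ otherwise. The baker map then sends $(q,p)$ to $(q/s,sp)$ if $q<s$, and to $\big(\frac{q-s}{1-s},(1-s)p+s\big)$ otherwise. An ensemble that is uniform in $q$ stays uniform in $q$. Its current is therefore exactly zero, for every $s$ and at all times.

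Let $D$ be even, $r\in\{1,2\}$, $N=D_1=D-r$ and $s=N/D$. The quantum baker map [7,14] is

$$B=G_D^\dagger(G_N\oplus G_r),\qquad (G_D)_{jl}=D^{-1/2}e^{-2\pi i(j+1/2)(l+1/2)/D}.$$

The position states $e_j$, $0\le j<D$, sit at $x_j=(j+\frac12)/D$. The momentum states are $f_\nu(j)=D^{-1/2}e^{2\pi i(\nu+1/2)x_j}$, with $f_{\nu+D}=-f_\nu$. Let $P$ project on $j<D/2$, and put $Z=2P-1$. At Bloch momentum $k$, one step of the multibaker map is

$$U=Be^{-ikZ}.$$

Choose an orthonormal eigenbasis $U\phi_n=e^{-2\pi i\omega_n}\phi_n$ that diagonalizes the compression of $Z$ to each eigenspace. Set $v_n=\langle\phi_n,Z\phi_n\rangle$.

The displacement after $t$ steps is $\sum_{t'<t}U^{-t'}ZU^{t'}$. Hence, for a particle starting in one cell in the state $f_\nu$, the velocity $m/t$ converges in law to the measure $\mu_{D,\nu}$ given by [8,15]

$$\int\Phi\,d\mu_{D,\nu}=\int_0^{2\pi}\frac{dk}{2\pi}\sum_n|\langle f_\nu,\phi_n\rangle|^2\,\Phi(v_n).\tag{1}$$

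Its mean is the asymptotic current $\lim_t\langle m(t)\rangle/t$. The initial state of Ref. [7] is the equal mixture of $f_{D/2-1}$ and $f_{D/2}$.

Put $\Lambda=1/\log(1/s)\sim D/r$. Away from the thin strip $q>s$, a number $t$ of steps acts as the flow $(q,p)\mapsto(qe^\tau,pe^{-\tau})$ at time $\tau=t/\Lambda$. This flow conserves $\epsilon=rqp$. For a quasienergy $\omega$, define the fractional parts

$$a=\{\omega-k/2\pi\},\qquad b=\{\omega+k/2\pi\}.$$

The energy shell consists of the following arcs $rqp=\epsilon_c$, which we call branches. Here $I_c$ is the range of $q$ and $\ell_c=\int_{I_c}dq/q$.

| $r$ | branch $c$ | $\epsilon_c$ | $I_c$ | $\ell_c$ |
|---|---|---|---|---|
| 2 | 1 | $a$ | $(a/2,1/2)$ | $\log(1/a)$ |
| 2 | 2 | $b$ | $(1/2,1)$ | $\log2$ |
| 2 | 3 | $1+b$ | $((1+b)/2,1)$ | $\log\frac2{1+b}$ |
| 1 | 1 (only if $a<1/2$) | $a$ | $(a,1/2)$ | $\log\frac1{2a}$ |
| 1 | 3 | $b$ | $(\max(b,1/2),1)$ | $-\log\max(b,1/2)$ |

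An absent branch has $I_c=\emptyset$ and $\ell_c=0$. We write $\ell_A=\ell_1+\ell_2$.

## III. ANALYTICAL RESULTS

We first define a transmission probability $T(a,b)$. For $r=1$,

$$T=\frac{\cos\pi a\,\sin\pi b}{\sin\pi(b-a)}\quad\text{if }a<\tfrac12<b,\qquad T=1\quad\text{otherwise}.\tag{2}$$

For $r=2$, with $y_a=\log\cot\frac{\pi a}2$ and $\vartheta=(y_b^2-y_a^2)/2\pi$,

$$T=\frac{\sin\pi b\,\big[\sin\frac{\pi(a+b)}2-\sqrt{\sin\pi a\,\sin\pi b}\;\sin\vartheta\big]}{2\cos\frac{\pi(a-b)}2}.\tag{3}$$

The bracket is positive, since $\sin^2\frac{\pi(a+b)}2-\sin\pi a\sin\pi b=\sin^2\frac{\pi(a-b)}2$ and $\vartheta=0$ when $a=b$.

Given $p$, let $\chi_c=1$ if $\epsilon_c/(rp)\in I_c$, and $\chi_c=0$ otherwise. Put

$$W_A=\frac{\chi_1+\chi_2}{rp},\qquad W_B=\frac{\chi_3}{rp},\qquad \zeta=\frac T{|1-\sqrt{1-T}\,e^{i\theta}|^2}.$$

Double integrals below run over $(a,b)\in(0,1)^2$. One has $\iint(W_A+W_B)=1$.

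**Theorem.** *Let $r\in\{1,2\}$, $D\to\infty$ and $\nu/D\to p\in(0,1)$. For every continuous $\Phi$,*

$$\int\Phi\,d\mu_{D,\nu}\to\iint da\,db\int_0^{2\pi}\frac{d\theta}{2\pi}\,(W_A+W_B\zeta)\,\Phi\Big(\frac{2\ell_1}{\ell_A+\ell_3\zeta}-1\Big).\tag{4}$$

*In particular, with $Q=\sqrt{(\ell_A-\ell_3)^2+4\ell_A\ell_3/T}$, the current converges to*

$$J_r(p)=\iint\Big[W_A\frac{2\ell_1}{\ell_A}\Big(1-\frac{\ell_3}Q\Big)+W_B\frac{2\ell_1}Q\Big]da\,db-1.\tag{5}$$

*The first term is omitted where $W_A=0$.*

**Corollary.**

1. *For $D_1=D-2$ and the initial state of Ref. [7], the current converges to $J_2(1/2)$, and $0.029<J_2(1/2)<0.147$.*
2. *With $\mathcal E(x)=\int_0^\infty e^{-y}(x+y)^{-1}dy$, one has $J_r(0^+)=\frac r2[1-\mathcal E(\log2)\log2]\approx0.2375\,r$.*
3. *For the uniform mixture over a momentum strip, the current converges to the mean of $J_r$ over the strip. For both values of $r$ there are strips with positive limit and strips with negative limit.*

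In Secs. A–C we fix $k$. We call $\omega$ *regular* if $a,b\notin\frac r2\mathbb Z$, and $K$ denotes any finite union of closed arcs of regular energies. For sequences indexed by $n$, we write

- $Y\simeq Y'$ if $\sum_{\omega_n\in K}|Y_n-Y_n'|^2\to0$ for every $K$;
- $Y\approx Y'$ if $\sum_{\omega_n\in K}|Y_n-Y'_n|\to0$ for every $K$.

In these relations $a$, $b$ and $\epsilon_c$ are evaluated at $\omega_n$.

### A. Propagation along the branches

For $F$ on the real line, define $\hat F(\xi)=\int F(x)e^{-2\pi i\xi x}dx$ and

$$\mathcal DF(x)=\sqrt s\,F(sx),\qquad (SF)_j=F(j+\tfrac12),\qquad (RF)_j=\int_0^1\hat F(\xi)e^{2\pi i\xi(j+1/2)}d\xi.$$

The map $R:L^2(\mathbb R)\to\mathbb C^D$ is a contraction, and $\|RF-SF\|\le\sum_{l\ne0}\|\hat F\|_{L^2(l,l+1)}$. For Schwartz $F$,

$$\|BSF-S\mathcal DF\|\le2\!\!\sum_{l\notin[0,N)}\!\!|F(l+\tfrac12)|+\!\!\sum_{l\notin[0,D)}\!\!|\mathcal DF(l+\tfrac12)|+\frac2{\sqrt N}\!\sum_{l\notin[0,N)}\!\!\Big|\hat F\Big(\frac{l+1/2}N\Big)\Big|.\tag{6}$$

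To see this, apply $G_D$ to both vectors, drop the $G_r$ block, and extend the position sums to all integers. This costs the first two terms. By Poisson summation, the $\nu$th components become

$$N^{-1/2}\sum_l(-1)^l\hat F\Big(\frac{\nu+1/2+lN}N\Big)\ \ (\nu<N),\qquad N^{-1/2}\sum_l(-1)^l\hat F\Big(\frac{\nu+1/2+lD}N\Big).$$

The terms with argument in $(0,1)$ cancel, and the rest give the third term of (6).

We test eigenstates against two types of *packet*, with $\hat h,H\in C_c^\infty(0,1)$:

- **Type P:** $F(x)=h(x-Dq_D)$ with $q_D\to q$. Its phase-space segment is $\{q\}\times\operatorname{supp}\hat h$.
- **Type M:** $F(x)=D^{-1/2}H(x/D)e^{2\pi ip_Dx}$ with $p_D\to p$. Its segment is $\operatorname{supp}H\times\{p\}$.

Let $\Omega_c$ be the open region swept out by branch $c$. A packet *of branch $c$* has its segment in $\Omega_c$. We also allow the segment to lie on the open edge $q=1$ of $\Omega_c$ (type P) or on its open edge $p=1$ (type M). In those cases we require $D(1-q_D)\to\infty$ or $D(1-p_D)\to\infty$, respectively.

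For $t=O(D)$, the dilate $\mathcal D^tF$ is localized on the segment transported by the flow. It has compact support in one variable and decays rapidly, on the lattice scale, in the other. Suppose the segment is $d$ lattice units from the boundary of $\Omega_c$. Then the right side of (6), the difference between $R$ and $S$, and the part lying on the wrong side of $q=1/2$ are all $O(d^{-\infty})$.

Put $\mathcal D_1=e^{-ik}\mathcal D$ and $\mathcal D_2=\mathcal D_3=e^{ik}\mathcal D$. Summing the one-step errors gives

$$U^tRF=R\,\mathcal D_c^tF+O(D^{-\infty})\tag{7}$$

as long as the flow keeps the segment in a compact subset of $\Omega_c$. An edge packet can be moved inward by $\lfloor\eta D\rfloor$ steps, for small $\eta$, with total error $o(1)$. Indeed, $d$ grows linearly from an initial value that tends to infinity.

The Mellin transform

$$\tilde F(\epsilon)=\Lambda^{1/2}\int_0^\infty F(x)\,x^{-1/2}(x/D)^{-2\pi i\Lambda\epsilon}dx$$

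is unitary from $L^2(\mathbb R_+)$ to $L^2(\mathbb R)$, and it turns $\mathcal D$ into multiplication by $e^{-2\pi i\epsilon}$. Packets are negligible on $x<0$. They satisfy $\|\tilde F-F_0\|\to0$, where

$$F_0=\frac{\hat h(\epsilon/rq)}{\sqrt{rq}}\,q_D^{-2\pi i\Lambda\epsilon}\quad\text{(P)},\qquad F_0=\frac{H(\epsilon/rp)}{\sqrt{rp}}\,p_D^{2\pi i\Lambda\epsilon}\,\overline{\Gamma(\epsilon)}\quad\text{(M)},$$

$$\Gamma(\epsilon)=\exp\Big[2\pi i\Lambda\epsilon\Big(\log\frac{\Lambda\epsilon}D-1\Big)-\frac{i\pi}4\Big].$$

Locally uniform convergence follows by expanding $\log x$ about $Dq_D$ for type P, and by stationary phase for type M. Convergence in $L^2$ follows because the norms agree. In both cases $F_0=g(\epsilon)e^{-2\pi i\Lambda\varphi(\epsilon)}$, where $g$ is fixed and $d\varphi/d\epsilon$ converges smoothly to $\log q(\epsilon)$. Here $q(\epsilon)$ is the position at which the segment meets the hyperbola $\epsilon$.

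**Lemma 1.** *There are amplitudes $\alpha_n^c$ such that, for every packet of branch $c$,*

$$\sum_n\big|\langle RF,\phi_n\rangle-\overline{F_0(\epsilon_c)}\,\alpha_n^c\big|^2\to0.\tag{8}$$

*The measures $\sum_n|\alpha_n^c|^2\delta_{\omega_n}$ converge vaguely to $d\omega$ on the regular energies where the branch exists.*

*Proof.* We claim that any two packets $F,F^*$ of branch $c$ satisfy, in $\ell^2(n)$,

$$F_0^*(\epsilon_c)\langle\phi_n,RF\rangle-F_0(\epsilon_c)\langle\phi_n,RF^*\rangle\to0.\tag{9}$$

Moving a packet inward multiplies its overlap and its $F_0$ by the same phase, so we may assume both segments are interior. By bilinearity, we may also assume that the profiles $g,g^*$ have small supports.

Consider a multiplier $\Theta(\omega)=\chi(\omega)e^{-2\pi i\Lambda\psi(\omega)}$, with $\chi$ smooth and $d\psi/d\omega$ smoothly convergent. Expand $\Theta(U)=\sum_tc_tU^t$. By nonstationary phase, the terms with $t/\Lambda$ outside a neighborhood of the range of $d\psi/d\omega$ sum to $O(D^{-\infty})$. If the flow keeps the segment interior up to those times, (7) gives

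$$\Theta(U)RF=R\,\Theta(\mathcal D_c)F+o(1).$$

The case $\psi=0$ shows that $\langle\phi_n,RF\rangle$ is negligible outside any neighborhood of the energies in $\operatorname{supp}g$. This proves (9) when the supports are disjoint.

If the supports overlap, apply $g^*$ to $RF$ and apply $ge^{-2\pi i\Lambda(\varphi-\varphi^*)}$ to $RF^*$. The second multiplier carries the segment of $F^*$ along the branch to the vicinity of the segment of $F$. It stays interior because the supports are small. Up to $o(1)$, both results equal $R$ applied to the function with Mellin transform $gg^*e^{-2\pi i\Lambda\varphi}$. This proves (9).

Now partition the range of $\epsilon_c$ into a locally finite family of intervals. On each, choose an interior type P packet with $|F_0^*|=1$ there, independently of $k$, and set $\alpha_n^c=F_0^*(\epsilon_c)\langle RF^*,\phi_n\rangle$. Set $\alpha_n^c=0$ where the branch is absent. Then (9) gives (8). The last assertion follows from (8) and $\|RF\|\to\|g\|$. ∎

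The last assertion lets us approximate piecewise continuous profiles by smooth ones. Take $\hat h=1_{(0,1)}$, for which $RF=e_j$, or take $H=1$, for which $SF=f_\nu$. We obtain

$$\phi_n(j)\simeq(rq)^{-1/2}\sum_c1_{I_c}(q)\,x_j^{2\pi i\Lambda\epsilon_c}\alpha_n^c\qquad(j/D\to q\in(0,1),\ q\neq\tfrac12),\tag{10}$$

$$\langle f_\nu,\phi_n\rangle\simeq(rp)^{-1/2}\sum_c\chi_c\,p_D^{-2\pi i\Lambda\epsilon_c}\,\Gamma(\epsilon_c)\,\alpha_n^c\qquad\big(p_D=\tfrac{\nu+1/2}D\big).\tag{11}$$

Equation (10) also holds for $q=1$, summed over the right-hand branches, provided $D-j\to\infty$.

### B. Scattering through the thin strip

Write $z=e^{2\pi ix}$, and let $\Pi_+$ and $\Pi_-$ project $L^2(dx)$ on the powers $z^\nu$ with $\nu\ge0$ and $\nu<0$. Define $\iota z^\nu=f_\nu$ for $-D/2\le\nu<D/2$, and $\iota z^\nu=0$ otherwise.

For fixed $\nu$, the vector $f_\nu$ differs by $o(1)$ from the corresponding Fourier mode of the block of size $N$. Antiperiodicity then gives $Bf_\nu=f_\nu+o(1)$ for $\nu\ge0$, and $Bf_\nu=f_{\nu-r}+o(1)$ for $\nu<0$. Also $Z\iota-\iota Z\to0$ strongly, where $Z=\operatorname{sgn}\operatorname{Im}z$ on the circle, as one checks on smooth functions vanishing near $\pm1$. Thus

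$$U\iota-\iota U_0\to0\ \text{ strongly},\qquad U_0=(\Pi_++z^{-r}\Pi_-)e^{-ikZ}.\tag{12}$$

The operator $U_0$ is an isometry whose range is orthogonal to $\mathcal U=\operatorname{span}(z^{-1},\dots,z^{-r})$. We compare it with multiplication by $U_\infty=z^{-r}e^{-ikZ}$.

Let $\mathcal O$ be the set of regular energies where branch 1 exists. For $\omega\in\mathcal O$, the solutions of $U_\infty(z)=e^{-2\pi i\omega}$ are the points $z_c=e^{2\pi i\epsilon_c/r}$ of the branches that start on $p=1$. These are $c=1$ and $c=3$, except that $c=3$ is omitted when $r=1$ and $b<1/2$.

**Lemma 2.** *For $u\in\mathcal U$, the sequence $w_t=U_\infty^{-t}U_0^tu$ converges weakly to a function $w_u$. On $\mathcal O$, the values $w_u(z_c)$ are continuous in $(a,b)$ and*

$$\frac1r\sum_c|w_u(z_c)|^2=\|u\|^2.\tag{13}$$

*For $r=1$, $|w_u(z_1)|^2=T\|u\|^2$. For $r=2$, up to a phase in each row,*

$$\begin{pmatrix}w_u(z_1)\\w_u(z_3)\end{pmatrix}=\begin{pmatrix}\cos\gamma&-ie^{i\vartheta}\sin\gamma\\-i\sin\gamma&e^{i\vartheta}\cos\gamma\end{pmatrix}\begin{pmatrix}u(1)\\u(-1)\end{pmatrix},\tag{14}$$

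*where $\gamma\in(0,\pi/2)$ and $\tan^2\gamma=\tan\frac{\pi a}2\tan\frac{\pi b}2$.*

*Proof.* For smooth $H$ vanishing near $z=\pm1$,

$$\langle w_{t+1}-w_t,H\rangle=\langle U_0^{t+1}u,(U_\infty-U_0)U_\infty^tH\rangle=O(t^{-\infty}),$$

because $\|\Pi_+e^{-ikZ}U_\infty^tH\|=O(t^{-\infty})$. So the weak limit exists. We identify it through the resolvent.

*Factorization.* For $|\lambda|>1$, let $\psi=(\lambda-U_0)^{-1}u$, $g_\pm=\Pi_\pm e^{-ikZ}\psi$ and $\mu=\lambda e^{ikZ}$. Then

$$(\mu-1)g_++(\mu-z^{-r})g_-=u.\tag{15}$$

Define

$$\log\sigma=\log(1-z^{-r}/\mu)-\log(1-1/\mu),\qquad X_\pm=\exp(\pm\Pi_\pm\log\sigma),$$

with principal logarithms. Thus $\sigma=X_+/X_-$.

At the $r$th roots of unity, $\log\sigma$ is Lipschitz and vanishes. There the functions $X_\pm$ coincide and are Hölder continuous of every order below one. For $r=1$, the argument of $\sigma$ jumps at $z=-1$ by less than $\pi$, since $\operatorname{Re}\frac{\mu+1}{\mu-1}>0$. Hence $X_\pm=O(|z+1|^{-\delta})$ there, for some $\delta<1/2$.

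Choose $\tilde u\in\mathcal U$ with $X_+\tilde u=u$ at the $r$th roots of unity. The functions

$$g_+=\frac{X_+\tilde u-u}{1-z^{-r}},\qquad g_-=\frac{u-X_-\tilde u}{1-z^{-r}}$$

lie in the respective Hardy spaces and solve (15), whose solution is unique. Consequently

$$(\lambda-U_\infty)\psi=u+(1-z^{-r})g_+=X_+\tilde u.$$

Expand in $1/\lambda$ and substitute $\lambda=\rho\,U_\infty(z)$ with $\rho>1$. The left side becomes the Abel mean $(1-\rho^{-1})\sum_t\rho^{-t}w_t(z)$.

Let $\Delta$ be the difference between the expressions for $\log\sigma$ on the upper and lower semicircles, both continued to $|z|>1$. Deforming the Cauchy integral outward gives

$$\log\frac{X_+(z)}{X_+(1)}=\frac1{2\pi i}\int_{t\in\mathbb R,\,|t|>1}\Delta(t)\Big(\frac1{t-z}-\frac1{t-1}\Big)dt.\tag{16}$$

This is continuous up to $|\lambda|=1$ at regular energies, with $z=-1$ excluded when $r=1$. The Abel means are bounded in $L^2$ and converge almost everywhere. Therefore $w_u(z_c)=X_+(z_c)\tilde u(z_c)$, evaluated at $\lambda=e^{-2\pi i\omega}$.

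*Moduli.* At this $\lambda$, we have $1/\mu=e^{2\pi ia}$ on the upper semicircle and $1/\mu=e^{2\pi ib}$ on the lower one. The zeros of $\sigma$ are the $z_c$. Let $n_0=1$ if $r=1$ and $b>1/2$, and $n_0=0$ otherwise. Put

$$\varrho=\log\sigma-\sum_c\log(1-z_c/z)+n_0\log(1+1/z).$$

Use $\arg(1-e^{2\pi it})=\pi(t-\frac12)$ for $0<t<1$. On both semicircles, $\operatorname{Im}\varrho$ takes the same constant value:

- $\frac\pi2(1-a-b)$ for $r=2$;
- $\pi(\frac12-a)$ for $r=1$ and $b<\frac12$;
- $\pi(1-a-b)$ for $r=1$ and $b>\frac12$.

The added logarithms contain only negative powers of $z$. Hence $\log X_+=\Pi_+\varrho$, and $2\operatorname{Re}\Pi_+\varrho=\operatorname{Re}\varrho+\text{const}$. This gives

$$|X_+(z)|^2=C\,\frac{|\sigma(z)|\,|1+z|^{n_0}}{\prod_c|z-z_c|}.\tag{17}$$

For $r=1$, $w_u=uX_+/X_+(1)$. Equation (17) gives $|w_u(z_1)|^2=T\|u\|^2$ and, when $b>1/2$, $|w_u(z_3)|^2=(1-T)\|u\|^2$.

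For $r=2$,

$$z^2w_u(z)=X_+(z)\Big[\frac{1+z}2\,\frac{u(1)}{X_+(1)}+\frac{1-z}2\,\frac{u(-1)}{X_+(-1)}\Big].\tag{18}$$

By (17), the values of $|X_+|^{-2}$ at $1,-1,z_1,z_3$ are proportional to

$$2\sin\tfrac{\pi a}2\cos\tfrac{\pi b}2,\qquad2\cos\tfrac{\pi a}2\sin\tfrac{\pi b}2,\qquad\sin\pi a\cos\tfrac{\pi(a-b)}2,\qquad\sin\pi b\cos\tfrac{\pi(a-b)}2.$$

*Phase for $r=2$.* Substituting $t=\coth v$ in (16) gives

$$\log\frac{X_+(1)}{X_+(-1)}=\frac2{\pi i}\int_0^\infty\log\frac{\cosh2v+i\sinh y_a}{\cosh2v+i\sinh y_b}\,dv=\frac{y_a-y_b}2+i\vartheta.$$

The last equality follows by differentiating in $y_a$, using

$$\int_0^\infty\frac{i\cosh y\;dv}{\cosh2v+i\sinh y}=\frac{i\pi}4+\frac y2.$$

Inserting these moduli and this phase in (18) gives (14). That matrix is unitary, so (13) holds. ∎

**Lemma 3.** *On $\mathcal O$, for $c=3$, and also for $c=2$ when $r=2$,*

$$\alpha^c\simeq t_c\,\Gamma(a)\alpha^1+t_c'\,\Gamma(\epsilon_3)\alpha^3.\tag{19}$$

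*The coefficients are continuous in $(a,b)$ and independent of $D$. They satisfy $|t_3|^2=T$ and $|t_3'|^2=1-T$. For $r=2$ they form a unitary matrix.*

*Proof. Entrance at $p=1$.* Take $K\subset\mathcal O$ and a smooth $H$ supported on points whose energies lie in $K$. Let $t=t_D\to\infty$ so slowly that $t^2/D\to0$ and (12) can be iterated $t$ times on $u$.

Up to constant phases and $o(1)$, the vector $\iota U_\infty^tH$ is a sum of type M edge packets with $p_D=1-(rt-\frac12)/D$. By Lemma 1, $e^{-2\pi it\omega_n}\langle\iota U_\infty^tH,\phi_n\rangle$ is $\ell^2$-close to

$$Y_n[H]=-r^{-1/2}\sum_c\overline{H(z_c)}\,e^{-i\pi\epsilon_c/r}\,\Gamma(\epsilon_c)\alpha_n^c.$$

Put $\Xi_n=\langle\iota u,\phi_n\rangle$. Since $\langle u,U_0^lu\rangle=0$ for $l\ge1$, the spectral measure of $\iota u$ tends to $\|u\|^2d\omega$. By (12) and Lemma 2, $\sum_n\Xi_n\overline{Y_n[H]}\to\langle w_u,H\rangle$. Therefore

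$$\sum_{\omega_n\in K}|\Xi_n-Y_n[H]|^2\to|K|\,\|u\|^2-2\operatorname{Re}\langle w_u,H\rangle+\|H\|^2.$$

Let $H$ approach the restriction of $w_u$ to the energies in $K$. By (13), the right side tends to zero. Thus

$$\langle\iota u,\phi_n\rangle\simeq Y_n[w_u]\quad\text{on }\mathcal O.\tag{20}$$

*Exit at $q=1$.* For $l<N$,

$$B_{jl}=(DN)^{-1/2}\sum_{\nu=0}^{N-1}e^{2\pi i(\nu+1/2)[x_j-(l+1/2)/N]}.$$

If $N-l$ is fixed, then $B_{l+r,l}\to1$, so $Be_l=e_{l+r}+o(1)$. For $N\le j<D$ and slowly growing $L$, it follows that $\phi_n(j)\simeq e^{2\pi iLb}\phi_n(j-rL)$. Applying (10) at $j-rL$ gives

$$\phi_n(j)\simeq r^{-1/2}\sum_{c\ge2}e^{-2\pi i(D-j-1/2)\epsilon_c/r}\alpha_n^c.$$

The last $r$ rows of the eigenvalue equation state that the vector $(\langle f_j,\phi_n\rangle)_{j\ge N}$ equals $e^{2\pi ib}G_r(\phi_n(j))_{j\ge N}$. Hence

$$\sum_{l=1}^r\langle f_{-l},\phi_n\rangle z^{-l}\simeq\sum_{c\ge2}\alpha_n^c\,u^c,$$

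where the $u^c$ form an orthonormal basis of $\mathcal U$ that is continuous in $b$ and independent of $D$. For $r=2$, we have $G_2=\frac{e^{-i\pi/4}}{\sqrt2}\big(\begin{smallmatrix}1&-i\\-i&1\end{smallmatrix}\big)$, so up to a phase

$$\big(u^c(1),u^c(-1)\big)=\sqrt2\,\big(\cos\tfrac{\pi\epsilon_c}2,\ \sin\tfrac{\pi\epsilon_c}2\big).$$

Taking $u=u^c$ in (20) gives (19), with $|t_3|^2=|w_{u^3}(z_1)|^2/r$. For $r=1$ this is (2). For $r=2$ it equals

$$\big|\cos\gamma\,\sin\tfrac{\pi b}2+ie^{i\vartheta}\sin\gamma\,\cos\tfrac{\pi b}2\big|^2,$$

which is (3). The remaining assertions follow from (13). ∎

### C. Velocities of the eigenstates

Write $\Gamma_3=\Gamma(\epsilon_3)$, which depends only on $b$ and $D$. Since $T>0$, we can solve (19) on $\mathcal O$:

$$\alpha^c\simeq s_c\,\Gamma(a)\alpha^1,\qquad s_3=\frac{t_3}{1-t_3'\Gamma_3},\qquad s_2=t_2+t_2'\Gamma_3s_3.\tag{21}$$

Here $|s_3|^2=\zeta$, with $\theta=\arg(t_3'\Gamma_3)$. For $r=2$, unitarity gives $|s_2|=1$.

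Next, square (10) with $j=\lfloor qD\rfloor$ and integrate over each half of the cell. Dominated convergence applies, because the branches stay away from $q=0$ on $K$.

The only cross term is between branches 2 and 3, and it contains $x_j^{2\pi i\Lambda}$. Its frequency per site tends to $1/(2q)$, which stays away from the integers on $I_3$. Its integral therefore tends to zero uniformly on $K$. We obtain

$$\frac r{2D}(1+v_n)\approx\ell_1|\alpha_n^1|^2,\qquad\frac rD\approx\sum_c\ell_c|\alpha_n^c|^2.\tag{22}$$

Together, (21) and (22) give

$$\frac1D\sum_{\omega_n\in K}|v_n-V_n|\to0,\qquad V_n=\frac{2\ell_1}{\ell_A+\ell_3\zeta}-1.\tag{23}$$

This also holds at regular energies outside $\mathcal O$, where $\ell_1=0$ and $V_n=-1$.

By (11) and (22), $|\langle f_\nu,\phi_n\rangle|^2\le C_K/D+\delta_n$ with $\sum_{\omega_n\in K}\delta_n\to0$. So any $o(D)$ exceptional eigenstates carry vanishing weight. On $K$, we may therefore replace $\Phi(v_n)$ by $\Phi(V_n)$ in (1).

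### D. Average over the Bloch momentum

The operator $e^{-ik}U=B(e^{-2ik}P+1-P)$ has eigenvalues $e^{-2\pi ib_n}$, where $b_n$ is $b$ at $\omega_n$. Let $\psi,\psi'$ be independent of $k$ and lie in the range of $P$.

For $t\ge1$, the matrix element $\langle\psi,(e^{-ik}U)^t\psi'\rangle$ is a polynomial in $e^{-2ik}$ with no constant term. Its $k$ average vanishes, and by conjugation the same holds for $t\le-1$. Hence, for every bounded Borel function $\Psi$,

$$\int\frac{dk}{2\pi}\sum_n\langle\psi,\phi_n\rangle\langle\phi_n,\psi'\rangle\,\Psi(b_n)=\langle\psi,\psi'\rangle\int_0^1\Psi\,db.\tag{24}$$

This identity is exact, so $\Psi$ may oscillate arbitrarily fast as $D$ grows.

Apply (24) to two type P packets of branch 1, which lie in the range of $P$ up to $O(D^{-\infty})$. Let $G\in C_c^\infty(0,r/2)$, split into pieces of small support, and let $\Psi_D$ be uniformly bounded. Packets at the same position give, by Lemma 1,

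$$\int\frac{dk}{2\pi}\sum_nG(a_n)\Psi_D(b_n)|\alpha_n^1|^2=\int G\,da\int\Psi_D\,db+o(1).\tag{25}$$

If $\operatorname{supp}G\subset(0,rp/2)$, we can instead place the two packets at positions $q$ and $q/p_D$ on branch 1. They are then asymptotically orthogonal, so

$$\int\frac{dk}{2\pi}\sum_nG(a_n)\Psi_D(b_n)\,p_D^{-2\pi i\Lambda a_n}|\alpha_n^1|^2\to0.\tag{26}$$

Errors that vanish at each fixed $k$ may be integrated here and below. Indeed, on compact ranges of $a$, the amplitudes $\alpha^1$ are defined by finitely many fixed packets, so their $\ell^2$ norms are bounded uniformly in $k$.

*Proof of the Theorem.* Insert in (1) a continuous cutoff in $(a,b)$ that vanishes near the finitely many lines where regularity fails or some $\chi_c$ jumps. On $\mathcal O$, substitute (11), (21) and (23), and expand the square.

The resulting coefficients are continuous functions of $(a,b,\Gamma_3)$. We approximate them uniformly by finite sums of terms $G(a)\Psi(b)\Gamma_3^l$ with $l\in\mathbb Z$. There are three kinds of contribution.

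1. **Cross terms between branch 1 and a right-hand branch.** These contain $p_D^{-2\pi i\Lambda a}$ or its conjugate, and every other rapid phase depends only on $b$. Since $\chi_1=1$ means $a<rp/2$, they vanish by (26).

2. **Cross terms between branches 2 and 3.** By (25), these reduce to bounded multiples of integrals $\int\Psi(b)\Gamma(b)\Gamma(1+b)^l\,db$. The phase derivative, divided by $2\pi\Lambda$, tends to $\log\frac b2+l\log\frac{1+b}2$. This has only isolated zeros, so the integrals tend to zero.

3. **Diagonal terms.** These sum to $(W_A+W_B\zeta)\Phi(V_n)|\alpha_n^1|^2$. For $l\ne0$, $\int\Psi\,\Gamma_3^l\,db\to0$ by nonstationary phase. So (25) replaces $\Gamma_3$ by a uniformly distributed phase, which gives the integrand of (4).

Outside $\mathcal O$ only branch 3 is present, and $V_n=-1$. The pair $(a,b)$ is uniform when $(\omega,k)$ is uniform. The last assertion of Lemma 1 therefore gives the contribution $\iint W_B\Phi(-1)$ over this region, again in agreement with (4).

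The mean of $\zeta$ over $\theta$ is one, so the right side of (4) has total mass one. Taking $\Phi=1$ shows that the cutoff removes arbitrarily little mass. This proves (4).

Finally, the integral $\int_0^{2\pi}\frac{d\theta}{2\pi}(x-y\cos\theta)^{-1}=(x^2-y^2)^{-1/2}$ gives

$$\int\frac{d\theta}{2\pi}\frac\zeta{\ell_A+\ell_3\zeta}=\frac1Q,\qquad\int\frac{d\theta}{2\pi}\frac{\ell_A}{\ell_A+\ell_3\zeta}=1-\frac{\ell_3}Q.$$

With $\Phi(v)=v$, this yields (5). ∎

Reference [8] applies the hop after the baker map. This amounts to replacing $f_\nu$ by $e^{ikZ}f_\nu$, which only multiplies the cross terms of the first kind by $e^{\pm2\pi i(b-a)}$. The Theorem therefore holds for that ordering too.

### E. Sign and size of the current

*Proof of the Corollary.* (1) For $r=2$ and $p=1/2$, we have $W_B=0$ and $W_A=1_{a<1/2}+1_{b>1/2}$. Since $Q\ge\ell_A+\ell_3$,

$$\iint W_A\Big(\frac{2\ell_1}{\ell_1+\log\frac4{1+b}}-1\Big)\le J_2(\tfrac12)\le\iint W_A\Big(\frac{2\ell_1}{\ell_1+\log2}-1\Big).\tag{27}$$

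Each of the two regions in $W_A$ has weight $1/2$. Let $E$ be a unit exponential variable independent of $b$.

- On $a<1/2$, $\ell_1$ is distributed as $\log2+E$, and $\log\frac4{1+b}$ has mean $1$.
- On $b>1/2$, $\ell_1$ is distributed as $E$, and $\log\frac4{1+b}$ has mean $\beta=1+\log\frac{27}{32}$.

The left integrand in (27) is convex in $\log\frac4{1+b}$. Jensen's inequality gives

$$1-\mathcal E(1+\log2)-\beta\,\mathcal E(\beta)\le J_2(\tfrac12)\le1-[\mathcal E(\log2)+\mathcal E(\log4)]\log2.$$

With $\gamma_E$ denoting Euler's constant, the alternating series

$$e^{-x}\mathcal E(x)=-\gamma_E-\log x-\sum_{l\ge1}\frac{(-x)^l}{l\,l!}$$

gives $\mathcal E(1+\log2)<0.410$, $\beta\mathcal E(\beta)<0.561$, $\mathcal E(\log2)=0.7573\ldots$ and $\mathcal E(\log4)=0.4746\ldots$. The stated bounds follow.

(2) As $p\to0$, half of the weight lies on branch 1 with $a\to0$. There $\ell_1\to\infty$ and the mean velocity tends to $1$. The other half has $b\to0$.

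For $r=2$, $T\to0$ on this second half, and its mean velocity tends to $1-2\mathcal E(\log2)\log2$. For $r=1$, $T=1$ there. The mean velocity is that same number on $a<1/2$, and it is $-1$ on $a>1/2$. Adding the contributions gives $J_r(0^+)$.

(3) The limit for strips follows by dominated convergence. The function $J_r$ is continuous, because $W_A$ and $W_B$ are continuous in $p$ as elements of $L^1$. Since $\operatorname{Tr}Z=0$, we have $\int_0^1J_r(p)\,dp=0$. As $J_r(0^+)>0$, the function takes both signs on intervals. ∎

## IV. CONCLUSIONS

We have obtained the exact $D\to\infty$ velocity distribution and current of the multibaker maps with $D_1=D-1$ and $D_1=D-2$. For $D_1=D-2$, the current observed in Ref. [7] has a strictly positive limit, while the classical current is zero for every $s$. For both maps, the direction of transport can be chosen through the initial momentum, even with macroscopic ensembles.

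The proof also explains the anomaly reported in Ref. [8]. Classically, a passage through the thin strip stretches $q$ by $D/r$ and erases the memory of the orbit. Quantum mechanically, the strip holds only $r$ states and acts as a junction at fixed quasienergy. The particle stays on at most three hyperbolic arcs, whose traversal times are shared unequally between the two halves of the cell.

In these sequences the asymmetry grows with $D$. We make no claim about fixed $s$ or about the nearly symmetric sequence $D_1=D/2+1$ of Ref. [7]. The rate of convergence, the sign of $J_1(1/2)$, and the extension to $r\ge3$ remain open.

## References

[1] P. Reimann, Phys. Rep. **361**, 57 (2002).

[2] S. Flach, O. Yevtushenko, and Y. Zolotaryuk, Phys. Rev. Lett. **84**, 2358 (2000).

[3] H. Schanz, M.-F. Otto, R. Ketzmerick, and T. Dittrich, Phys. Rev. Lett. **87**, 070601 (2001).

[4] E. Lundh and M. Wallin, Phys. Rev. Lett. **94**, 110603 (2005); D. Poletti, G. G. Carlo, and B. Li, Phys. Rev. E **75**, 011102 (2007).

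[5] I. Dana, arXiv:0810.1831.

[6] P. Gaspard, J. Stat. Phys. **68**, 673 (1992); D. K. Wójcik and J. R. Dorfman, Phys. Rev. E **66**, 036110 (2002); Phys. Rev. Lett. **90**, 230602 (2003).

[7] L. Ermann, G. G. Carlo, and M. Saraceno, *Transport phenomena in the asymmetric quantum multibaker map*, arXiv:0707.4508.

[8] L. Ermann, G. G. Carlo, and M. Saraceno, *Behavior of the current in the asymmetric quantum multibaker map*, arXiv:0810.0493.

[9] M. Degli Esposti, S. Nonnenmacher, and B. Winn, Commun. Math. Phys. **263**, 325 (2006); L. Shou, Commun. Math. Phys. **406**, 271 (2025).

[10] M. V. Berry and J. P. Keating, SIAM Rev. **41**, 236 (1999); S. Endres and F. Steiner, arXiv:0912.3183.

[11] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[12] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986). The unitary version is associated with A. B. Aleksandrov.

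[13] N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, Groningen, 1953).

[14] N. L. Balazs and A. Voros, Ann. Phys. **190**, 1 (1989); M. Saraceno, Ann. Phys. **199**, 37 (1990).

[15] T. A. Brun, H. A. Carteret, and A. Ambainis, Phys. Rev. A **67**, 052317 (2003); G. Grimmett, S. Janson, and P. F. Scudo, Phys. Rev. E **69**, 026119 (2004).
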